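\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\rset}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\PE}{\mathbb E}
\newcommand{\e}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\Zset}{\mathcal Z^{(n)}}
\newcommand{\rr}{\mathsf r}
\newcommand{\rmd}{\mathrm d}
\newcommand{\QP}{\check\Pi_{n,d}}
\newcommand{\pscal}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{H\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the contraction of\\
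high-dimensional quasi-posterior distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Atchad\'e's theorem on the sparsity and contraction
of a quasi-posterior distribution $\QP$ built from a spike-and-slab prior on
$\rset^d$. Both parts of the theorem follow from one deterministic inequality,
whose proof needs only the triangle inequality, Jensen's inequality and a
geometric series. No test functions, packing numbers or Gaussian tail
estimates are used. The resulting bounds hold at every point of the good set
of the sample space, and the entropy term of the original contraction bound
disappears. We also correct a misprinted factor in that bound, and show by an
example that the correction is necessary.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we observe a random element $Z$ of a space $\Zset$, where $n$ is
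the sample size, and wish to learn a sparse parameter
$\theta_\star\in\rset^d$. A quasi-likelihood is a jointly measurable function
$(\theta,z)\mapsto q_{n,\theta}(z)>0$, which need not be a density in $z$.
Together with a prior $\Pi$ on $\rset^d$, it defines the quasi-posterior (QP)
distribution
\begin{equation}\label{def:QP}
\QP(A\vert z)\eqdef
\frac{\int_A q_{n,\theta}(z)\Pi(\rmd\theta)}
     {\int_{\rset^d}q_{n,\theta}(z)\Pi(\rmd\theta)} .
\end{equation}
As usual the denominator is assumed finite for almost every $z$, and we remove
the exceptional set from $\Zset$. Our prior is of spike-and-slab type. It
draws $\delta\in\{0,1\}^d$ with probability $\pi_\delta$ and sets $\theta_j=0$
when $\delta_j=0$. The other coordinates are drawn independently from the
$\mathsf{Laplace}(\rho)$ density $(\rho/2)e^{-\rho|t|}$, where $\rho>0$.

For fixed $d$, the behavior of (\ref{def:QP}) was described in \cite{CH}. For
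large $d$, Atchad\'e \cite[Theorem~3]{A} proved a general non-asymptotic
result in two parts.\footnote{Statements and numbering from \cite{A} refer to
its arXiv version.} Under restricted curvature conditions in the style of
\cite{NRWY}, the QP distribution concentrates on sparse vectors, and it
contracts towards $\theta_\star$. The theorem is applied in \cite{A} to
logistic regression and to binary graphical models. It has since been adapted
to Gaussian spike-and-slab priors \cite{AB} and to the analysis of variational
approximations \cite{RSC}.

The proof in \cite{A} bounds the normalizing constant through an inequality
for Mills' ratio, and then treats the two parts separately. For contraction,
it uses the minimax lemma of \cite{KV} to obtain tests against convex hulls of
misspecified alternatives. It combines these tests over packings of a sequence
of shells, and then estimates the prior mass of each shell.

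We show that this construction can be dispensed with. The hypotheses of the
theorem already bound the quasi-likelihood ratio pointwise on a good set of
data, so we fix $z$ in that set and argue deterministically. The QP mass of
any set $A$ is then controlled by the supremum over $A$ of one explicit
function $F$ (Lemma~\ref{lem:key}). Each part of the theorem reduces to a
bound on $F$, which takes a few lines.

Several ingredients are borrowed. The closest antecedent is the work of
Castillo, Schmidt-Hieber and van der Vaart \cite{CSV}, who analyze the
posterior ratio directly, without tests, in Gaussian linear regression. From
\cite{CSV} and \cite{A} we take the use of Jensen's inequality to remove the
score from the normalizing constant, and the idea of reserving the factor
$e^{-\rho\|\theta-\theta_\star\|_1/4}$ for integration. Our bounds on $F$ are
variants of pointwise estimates in \cite{A}, whose Lemma~13 serves there as an
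input to the construction of tests. Applying Jensen's inequality under a trial
distribution centered at $\theta_\star$ is a standard PAC-Bayesian device (see
e.g.\ \cite{DT}). Bounding a posterior through the supremum of a likelihood
ratio is also an established idea; see \cite{SW,M}, and see \cite{LGL} for a
recent direct argument in sparse Gaussian regression. What we add is the
reduction of the whole theorem of \cite{A} to a single inequality, with no loss
in the constants. We know of no earlier proof of the general theorem that
avoids tests. No result from the works above is used in our proofs.

Section~\ref{sec:main} states the theorem and compares it with the original.
One factor is inverted in the statement printed in \cite{A}, and
Section~\ref{sec:example} shows that it has to be corrected. All proofs are in
Section~\ref{sec:proofs}.

\subsection{Notation}
We write $\|\cdot\|_p$ for the $\ell^p$-norm on $\rset^d$, $\|\theta\|_0$ for
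the number of non-zero coordinates of $\theta$, and $\mathsf{sign}(\theta)$ for
its vector of signs, with $\mathsf{sign}(0)=0$. For $T\subseteq\{1,\dots,d\}$,
the vector $u_T$ agrees with $u$ on $T$ and vanishes elsewhere. For
$\delta\in\{0,1\}^d$, let $\mu_\delta$ be the product measure on $\rset^d$
whose $j$-th factor is Lebesgue measure if $\delta_j=1$, and the unit mass at
$0$ otherwise. Thus
\begin{equation}\label{prior}
\Pi(\rmd\theta)=\sum_{\delta}\pi_\delta\left(\frac\rho2\right)^{\|\delta\|_0}
e^{-\rho\|\theta\|_1}\mu_\delta(\rmd\theta).
\end{equation}
The support of $\theta_\star$ is denoted by $S$, its indicator vector by
$\delta_\star$, and its size by $s_\star$. A cone is a non-empty subset of
$\rset^d$ that is stable under multiplication by non-negative scalars. Sets to
which $\QP$ is applied are understood to be Borel.

\section{Sparsity and contraction of the quasi-posterior distribution}
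\label{sec:main}

We work under the three assumptions of \cite{A}.

\begin{assumption}\label{H1}
The observation $Z$ has law $\PP^{(n)}=\PP^{(n)}_{\theta_\star}$ for some
$\theta_\star\in\rset^d$. Expectation under this law is written $\PE^{(n)}$.
\end{assumption}

\begin{assumption}\label{H2}
Whatever the value of $z$, $\log q_{n,\theta}(z)$ is a differentiable and
concave function of $\theta$.
\end{assumption}

\begin{assumption}\label{H3}
We have $\pi_\delta=g_{\|\delta\|_0}\big/\binom{d}{\|\delta\|_0}$, where
$(g_0,\dots,g_d)$ is a probability vector such that, for positive constants
$c_1,c_2$ and $c_3\geq c_4$,
\[
c_1d^{-c_3}g_{j-1}\leq g_j\leq c_2d^{-c_4}g_{j-1},\qquad 1\leq j\leq d .
\]
\end{assumption}

Let $w(z)\eqdef\nabla\log q_{n,\theta_\star}(z)$ be the score at
$\theta_\star$, and define the remainder $\LL_{n,\theta}(z)$ by
\begin{equation}\label{expansion}
\log\frac{q_{n,\theta}(z)}{q_{n,\theta_\star}(z)}
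=\pscal{w(z)}{\theta-\theta_\star}+\LL_{n,\theta}(z).
\end{equation}
Concavity gives $\LL_{n,\theta}(z)\leq0$. Curvature is measured by a rate
function. This is a continuous, strictly increasing map
$\rr:[0,\infty)\to[0,\infty)$ with $\rr(0)=0$ and $\rr(x)/x\to0$ as
$x\downarrow0$. For $a\geq0$ put
\[
\phi_\rr(a)\eqdef\inf\{x>0:\ \rr(y)\geq ay\text{ for all }y\geq x\},
\qquad \inf\emptyset=+\infty .
\]
Two sets of directions play a special role:
\[
\Theta_\star\eqdef\{u\in\rset^d:\ u_{S^c}=0\},\qquad
\N\eqdef\{u\neq0:\ \|u_{S^c}\|_1\leq7\|u_S\|_1\}.
\]
For $\Theta\subseteq\rset^d$ and $\lambda,L\geq0$, the good sets are built from
\begin{align*}
\e_{n,0}(\Theta,\lambda)&\eqdef\left\{z:\ |\pscal{w(z)}{u}|\leq
   \tfrac\lambda2\|u\|_2\ \text{ for all }u\in\Theta\right\},\\
\e_{n,\infty}(\lambda)&\eqdef\left\{z:\ \|w(z)\|_\infty\leq\tfrac\lambda2\right\},\\
\hat\e_{n,1}(\Theta,L)&\eqdef\left\{z:\ \LL_{n,\theta_\star+u}(z)\geq
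   -\tfrac L2\|u\|_2^2\ \text{ for all }u\in\Theta\right\},\\
\check\e_{n,1}(\Theta,\rr)&\eqdef\left\{z:\ \LL_{n,\theta_\star+u}(z)\leq
   -\tfrac12\rr(\|u\|_2)\ \text{ for all }u\in\Theta\right\}.
\end{align*}
These sets are measurable, since by continuity it is enough to check countably
many $u$.

\begin{theorem}\label{thm:main}
Assume H\ref{H1}--H\ref{H3} and $d^{c_4}\geq8c_2$. Fix $\bar L\geq0$ and a
rate function $\rr$.
\begin{enumerate}
\item Let $\e_n\eqdef\e_{n,\infty}(\rho)\cap\hat\e_{n,1}(\Theta_\star,\bar L)
\cap\check\e_{n,1}(\N,\rr)$ and
$\mathsf a\eqdef\frac12\sup_{x>0}\left[4\rho\sqrt{s_\star}\,x-\rr(x)\right]
\in[0,\infty]$. For every $z\in\e_n$ and every integer $k\geq0$,
\begin{equation}\label{bound1}
\QP\left(\|\theta\|_0\geq s_\star+k\,\vert\,z\right)\leq
2e^{\mathsf a}\left(4+\frac{4\bar L}{\rho^2}\right)^{s_\star}
\binom{d}{s_\star}\left(\frac{4c_2}{d^{c_4}}\right)^k .
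\end{equation}
\item Let $\bar\Theta\supseteq\Theta_\star$ be a cone, and let
$\bar\lambda\geq0$ be such that
$\bar\epsilon\eqdef\phi_\rr(2\bar\lambda)<\infty$. Let
$\e_n\eqdef\e_{n,0}(\bar\Theta,\bar\lambda)\cap
\hat\e_{n,1}(\Theta_\star,\bar L)\cap\check\e_{n,1}(\bar\Theta,\rr)$.
For every $z\in\e_n$ and every $M_0\geq1$,
\begin{equation}\label{bound2}
\QP\left(\theta-\theta_\star\in\bar\Theta,\
\|\theta-\theta_\star\|_2>M_0\bar\epsilon\,\vert\,z\right)
\leq\mathsf C\sum_{j\geq1}
e^{-\frac18\rr\left(\frac{jM_0\bar\epsilon}{2}\right)}
e^{3\rho c_0jM_0\bar\epsilon},
\end{equation}
where, with the convention $\sup\emptyset=0$,
\[
\mathsf C\eqdef2\binom{d}{s_\star}\left(\frac{d^{c_3}}{c_1}\right)^{s_\star}
\left(1+\frac{\bar L}{\rho^2}\right)^{s_\star},\qquad
c_0\eqdef\sup_{u,v\in\bar\Theta,\ \|v\|_2=1}|\pscal{\mathsf{sign}(u)}{v}| .
\]
\end{enumerate}
Consequently, in each part, the $\PE^{(n)}$-expectation of the left-hand side
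evaluated at $Z$ is at most $\PP^{(n)}(Z\notin\e_n)$ plus the right-hand side.
\end{theorem}
\begin{proof}
The proof is given in Section~\ref{sec:proof:main}.
\end{proof}

The last assertion contains Theorem~3 of \cite{A}, with the correction
described in Remark~\ref{rem:misprint}. In Part~(1), the bound and the constant
$\mathsf a$ are those of \cite{A}; note that $\N=\emptyset$ forces $s_\star=0$,
and then $\mathsf a=0$. The statement in \cite{A} has $\e_{n,0}(\rset^d,\rho)$
in place of the larger set $\e_{n,\infty}(\rho)$, while the proof and the
applications there use the larger set. Our version covers both.

In Part~(2), \cite{A} requires that $M_0>2$ and that $\bar\Theta$ be invariant
under sign changes of the coordinates. Its bound also carries the additional
term
\begin{equation}\label{entropy}
\sum_{j\geq1}\mathsf D_j\,e^{-\frac18\rr\left(\frac{jM_0\bar\epsilon}{2}\right)},
\end{equation}
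where $\mathsf D_j$ is the largest size of a
$(jM_0\bar\epsilon/2)$-separated subset of
$\{u\in\bar\Theta:\|u\|_2\leq(j+1)M_0\bar\epsilon\}$. This term bounds the
type~I error of the tests, and so does not arise here. As in \cite{A},
Part~(2) makes no use of concavity.

\begin{remark}\label{rem:misprint}
Part~(2) is printed in \cite{A} with $(1+\rho^2/\bar L)^{s_\star}$ where
$\mathsf C$ has $(1+\bar L/\rho^2)^{s_\star}$. This is a misprint. Our factor
is the one that Lemma~11 of \cite{A} supplies, and the one used in both
applications in that paper. If $\bar L\leq\rho^2$, the printed inequality
follows from Theorem~\ref{thm:main}. Without such a restriction it is false,
by Proposition~\ref{prop:example} below.
\end{remark}

If we do use concavity, the series in (\ref{bound2}) can be replaced by a
single exponential. This refinement is not needed for Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:concave}
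In the setting of Theorem~\ref{thm:main}-Part(2), for every $z\in\e_n$ and
$R>0$,
\[
\QP\left(\theta-\theta_\star\in\bar\Theta,\
\|\theta-\theta_\star\|_2\geq R\,\vert\,z\right)
\leq\mathsf C\exp\left[-\frac{\rr(R)}2+
\left(\frac{\bar\lambda}2+\frac{5\rho\sqrt{s_\star}}4\right)R\right].
\]
\end{corollary}
\begin{proof}
The proof is given in Section~\ref{sec:proof:cor}.
\end{proof}

\section{A quadratic quasi-likelihood in dimension three}\label{sec:example}

The printed factor $(1+\rho^2/\bar L)^{s_\star}$ stays bounded as
$\bar L\to\infty$. The following example shows why this cannot be right. Take
$d=3$, $\rho=1$ and $g_j\propto9^{-j}$. Then H\ref{H3} holds with $c_1=c_2=1$
and $c_3=c_4=2$, and $d^{c_4}\geq8c_2$. Let $\theta_\star=(2,2,0)$, and let $P$
be the orthogonal projection whose kernel is spanned by
$v\eqdef(0,0,1)-\theta_\star$. With $\tau=640$ and $K\geq1$, set for all $z$
\[
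\log q_{n,\theta}(z)=-\frac\tau2\|\theta-\theta_\star\|_2^2
-\frac K2\|P(\theta-\theta_\star)\|_2^2 .
\]
Finally choose $\bar\Theta=\rset^3$, $\rr(x)=\tau x^2$, $\bar L=\tau+K$,
$\bar\lambda=\tau/6$ and $M_0=3$. Then $M_0\bar\epsilon=1$, all the hypotheses
of \cite[Theorem~3]{A} hold, and the good set of Part~(2) is all of $\Zset$.

\begin{proposition}\label{prop:example}
In this example, the bound printed in \cite[Theorem~3(2)]{A}, including the
term (\ref{entropy}), is smaller than $0.01$ for every $K\geq1$. However,
$\QP(\|\theta-\theta_\star\|_2>1\,\vert\,z)\to1$ as $K\to\infty$.
\end{proposition}
\begin{proof}
The proof is given in Section~\ref{sec:proof:example}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof:main}

Fix $z\in\hat\e_{n,1}(\Theta_\star,\bar L)$. We write $w=w(z)$ and
$\LL_\theta=\LL_{n,\theta}(z)$, and $u$ always stands for
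$\theta-\theta_\star$. Define
\[
F(\theta)\eqdef\pscal wu+\LL_\theta
+\frac\rho4\left(5\|u_S\|_1-3\|u_{S^c}\|_1\right).
\]

\subsubsection{On the quasi-posterior mass of a set}

\begin{lemma}\label{lem:key}
Let $m\in\{0,\dots,d\}$ and $A\subseteq\{\theta:\|\theta\|_0\geq m\}$. If
$F\leq h$ on $A$, then
\[
\QP(A\vert z)\leq2\binom d{s_\star}
\left(1+\frac{\bar L}{\rho^2}\right)^{s_\star}\frac{4^mg_m}{g_{s_\star}}\,e^h .
\]
\end{lemma}

\begin{proof}
By (\ref{prior}) and (\ref{expansion}), $\QP(A\vert z)=\nu(A)/\nu(\rset^d)$,
where
\[
\nu(A)\eqdef\sum_\delta\pi_\delta\left(\frac\rho2\right)^{\|\delta\|_0}
\int_Ae^{\pscal wu+\LL_\theta+\rho(\|\theta_\star\|_1-\|\theta\|_1)}
\mu_\delta(\rmd\theta).
\]
The triangle inequality gives
\begin{equation}\label{triangle}
-\|u\|_1\leq\|\theta_\star\|_1-\|\theta\|_1\leq\|u_S\|_1-\|u_{S^c}\|_1 .
\end{equation}

\emph{Numerator.} By the upper bound in (\ref{triangle}), the integrand is at
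most $e^{F(\theta)-\rho\|u\|_1/4}$. We have
$\int e^{-\rho\|u\|_1/4}\mu_\delta(\rmd\theta)\leq(8/\rho)^{\|\delta\|_0}$, and
$\mu_\delta(A)=0$ if $\|\delta\|_0<m$. Since H\ref{H3} and $d^{c_4}\geq8c_2$
give $g_j\leq g_{j-1}/8$, it follows that
\[
\nu(A)\leq e^h\sum_{j=m}^d4^jg_j\leq2\cdot4^mg_m\,e^h .
\]

\emph{Denominator.} Put $b\eqdef\rho+\bar L/\rho$. Let $U$ vanish off $S$ and
have independent $\mathsf{Laplace}(b)$ coordinates on $S$, so that $\PE U=0$,
$\PE\|U\|_1=s_\star/b$ and $\PE\|U\|_2^2=2s_\star/b^2$. Keep only the term
$\delta=\delta_\star$ in $\nu$. The measure $\mu_{\delta_\star}$ is invariant
under translation by $\theta_\star$ and is carried by $\Theta_\star$, where
$\LL_\theta\geq-\frac{\bar L}2\|u\|_2^2$. The lower bound in (\ref{triangle}),
followed by Jensen's inequality, therefore gives
\begin{align*}
\nu(\rset^d)&\geq\pi_{\delta_\star}\left(\frac\rho b\right)^{s_\star}
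\PE\exp\left(\pscal wU-\frac{\bar L}2\|U\|_2^2+(b-\rho)\|U\|_1\right)\\
&\geq\pi_{\delta_\star}\left(\frac\rho b\right)^{s_\star}
\exp\left(-\frac{s_\star\bar L}{b^2}+\frac{s_\star\bar L}{\rho b}\right)
\geq\pi_{\delta_\star}\left(\frac\rho b\right)^{s_\star},
\end{align*}
because $b\geq\rho$. Now divide, using $b/\rho=1+\bar L/\rho^2$ and
$\pi_{\delta_\star}=g_{s_\star}/\binom d{s_\star}$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}-Part(1)}

Let $z\in\e_n$. Since $\pscal wu\leq\frac\rho2\|u\|_1$,
\[
F(\theta)\leq\LL_\theta+\frac\rho4\left(7\|u_S\|_1-\|u_{S^c}\|_1\right).
\]
If $u\notin\N$, neither term is positive, so $F(\theta)\leq0\leq\mathsf a$. If
$u\in\N$, then $\|u_S\|_1\leq\sqrt{s_\star}\|u\|_2$ gives
\[
F(\theta)\leq-\tfrac12\rr(\|u\|_2)+\tfrac74\rho\sqrt{s_\star}\|u\|_2
\leq\mathsf a .
\]
We may assume that $m\eqdef s_\star+k\leq d$, since otherwise the event in
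(\ref{bound1}) is empty. By H\ref{H3},
$4^mg_m/g_{s_\star}\leq4^{s_\star}(4c_2/d^{c_4})^k$, and Lemma~\ref{lem:key}
with $h=\mathsf a$ yields (\ref{bound1}).\qed

\subsubsection{Proof of Theorem \ref{thm:main}-Part(2)}

Let $z\in\e_n$ and $R\eqdef M_0\bar\epsilon$. We may assume that $R>0$, since
otherwise the series diverges. For $u\in\bar\Theta$ and $x\eqdef\|u\|_2$, the
definition of $\e_n$ gives
\begin{equation}\label{radial}
F(\theta)\leq\tfrac12\bar\lambda x-\tfrac12\rr(x)+\tfrac54\rho\sqrt{s_\star}\,x .
\end{equation}
Suppose that $x>R$. Then $x>\bar\epsilon$, so $\bar\lambda x\leq\rr(x)/2$. Also
$\sqrt{s_\star}\leq c_0$, as one sees for $s_\star\geq1$ from the pair
$\delta_\star,\,\delta_\star/\sqrt{s_\star}\in\bar\Theta$. The integer
$j\eqdef\lfloor x/R\rfloor\geq1$ satisfies $jR\leq x\leq2jR$, hence
\[
F(\theta)\leq-\tfrac14\rr(jR)+\tfrac52\rho c_0jR
\leq-\tfrac18\rr\left(\tfrac{jR}2\right)+3\rho c_0jR .
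\]
Thus $e^{F(\theta)}$ is at most one term of the series in (\ref{bound2}), and
so at most its sum. By H\ref{H3},
$g_0/g_{s_\star}\leq(d^{c_3}/c_1)^{s_\star}$, and Lemma~\ref{lem:key} with
$m=0$ yields (\ref{bound2}).

The last assertion of the theorem follows on bounding $\QP(\cdot\vert Z)$ by
$1$ when $Z\notin\e_n$.\qed

\subsection{Proof of Corollary \ref{cor:concave}}\label{sec:proof:cor}

We use the radial argument familiar from convex M-estimation (see e.g.\
\cite{HP}). Let $h$ be the right-hand side of (\ref{radial}) at $x=R$. If
$h>0$ there is nothing to prove, because $\mathsf C\geq g_0/g_{s_\star}\geq1$.
Suppose that $h\leq0$, and let $v\in\bar\Theta$ be a unit vector. By
H\ref{H2}, the function $\psi(t)\eqdef F(\theta_\star+tv)$ is concave on
$[0,\infty)$, since the $\ell^1$ terms are linear in $t$ there. As $\psi(0)=0$
and $\psi(R)\leq h$, we get $\psi(t)\leq(t/R)h\leq h$ for all $t\geq R$. Apply
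Lemma~\ref{lem:key} with $m=0$.\qed

\subsection{Proof of Proposition \ref{prop:example}}\label{sec:proof:example}

Here $c_0=\sqrt3$ and $\rr(j/2)/8=20j^2$. Comparing volumes gives
$\mathsf D_j\leq(5+4/j)^3\leq729$. The printed prefactor is
$2\cdot3\cdot9^2(1+1/\bar L)^2\leq1944$. So the printed bound is at most
\[
2673\sum_{j\geq1}e^{-20j^2+3\sqrt3\,j}\leq2673\sum_{j\geq1}e^{-14j}<0.01 .
\]

Next let $B\eqdef\{\theta:\|u\|_2\leq1\}$, where $u=\theta-\theta_\star$. On
$B$ we have $\theta_1,\theta_2\geq1$, so only $\delta=(1,1,0)$ and
$\delta=(1,1,1)$ give mass to $B$. For both of these,
$\int_Be^{-K\|Pu\|_2^2/2}\mu_\delta(\rmd\theta)=O(1/K)$. In the first case this
is because $P$ is injective on the plane $\{u_3=0\}$. In the second, it is
because $P$ has rank two and $B$ is bounded. Hence
$\int_Bq_{n,\theta}(z)\Pi(\rmd\theta)=O(1/K)$.

On the other hand, take $\delta=(0,0,1)$ and $\theta=(0,0,1+t)$ with
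$|t|\leq K^{-1/2}$. Then $u=v+(0,0,t)$, so $\|Pu\|_2\leq|t|$ and
$\|u\|_2\leq4$. On this segment $q_{n,\theta}(z)\geq e^{-8\tau-1/2}$, and the
prior density with respect to $\mu_\delta$ is at least $\pi_\delta e^{-2}/2$.
The denominator in (\ref{def:QP}) is therefore at least $cK^{-1/2}$, with
$c>0$ independent of $K$. We conclude that
$\QP(B\vert z)=O(K^{-1/2})\to0$.\qed

\end{document}
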